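\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[scale=0.8]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Net}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\scal}[2]{\langle#1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Sharp order thresholds for the stochastic stability\\ of endotactic reaction networks}
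\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Endotactic reaction networks are those whose reactions point inward in every direction. They include all weakly reversible and all strongly endotactic networks. Anderson, Cappelletti, Kim, and Nguyen showed that their stochastic models can be transient and even explosive, by means of reactions that consume eight or ten molecules at once. An elementary chemical reaction consumes at most three.

We prove that three is exactly the threshold. An endotactic network of order at most three never explodes, whatever the number of species and the rate constants. Once out-flows are added, however slow, it is exponentially ergodic, and its stationary distribution has Poisson-type tails uniformly in the volume. Both statements fail at order four. Without out-flows, we prove that a strongly endotactic network of order at most two is positive recurrent if the zero complex is a source. This fails at order three, and it fails for binary networks if the zero complex is not a source. The proofs rest on a rigorous moment closure for an optimally chosen exponential tilt of the law of the process.
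\end{abstract}

\section{Introduction}

A reaction network gives rise to two standard dynamical models: a system of polynomial differential equations for the concentrations, and a continuous-time Markov chain for the molecule counts. The two agree on bounded time intervals when the volume is large \cite{Kurtz}. A central aim of the theory is to find conditions on the network alone that make the models stable over unbounded times, for all values of the rate constants.

The classical condition is weak reversibility. Craciun, Nazarov, and Pantea \cite{CNP} isolated the geometric property behind it, and called the networks with this property \emph{endotactic}. Gopalkrishnan, Miller, and Shiu \cite{GMS}, building on the tier argument of Anderson \cite{A}, proved that the deterministic model of a \emph{strongly endotactic} network is permanent. For weakly reversible networks, proofs of both main stability conjectures have recently appeared. Boundedness and persistence of the deterministic model are proved in \cite{OpenAI}. Positive recurrence of the stochastic model, conjectured in \cite{AK}, is proved in \cite{AACLM} for two species and in \cite{CC,PDZ} in general.

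For endotactic networks the stochastic picture is different, since a reaction need not be undone by any sequence of reactions. Anderson, Cappelletti, Kim, and Nguyen \cite{ACKN} examined the conjecture that strongly endotactic networks are positive recurrent. They refuted it with a transient network of order eight and an explosive one of order ten, where the \emph{order} is the largest number of molecules in a source complex. Agazzi and Mattingly \cite{AM} gave examples of order seven. In the positive direction, it is shown in \cite{ACKN} that a strongly endotactic network of order $m$ becomes positive recurrent when degradation reactions of order $m-1$ are added, so that out-flows suffice for binary networks. Endotactic networks with a one-dimensional stoichiometric subspace are treated in \cite{WX}. Xu proved that endotactic networks of order one are exponentially ergodic \cite{Xu1} and that those of order two do not explode \cite{Xu2}. The latter proof uses a linear Lyapunov function, which need not exist at order three. The least order at which an endotactic network can be transient on a closed class is left open in \cite{Xu2}.

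These works leave undecided whether the endotactic condition stabilizes the stochastic model at the orders that occur in chemistry. We answer this question, for any number of species and all rate constants.
\begin{enumerate}
\item Every endotactic network of order at most three is non-explosive (Theorem \ref{thm:growth}).
\item Every endotactic network of order at most three is exponentially ergodic after out-flows are added (Corollary \ref{cor:open}). Its stationary distributions obey a Poisson-type bound that is uniform in the volume, and their large volume limits are invariant measures of the deterministic model. At order $m$, degradation of order $m-2$ has the same effect (Theorem \ref{thm:degradation}). This contains the positive recurrence theorem of \cite{ACKN}.
\item Every strongly endotactic network of order at most two that has the zero complex as a source is positive recurrent, with no added reactions (Theorem \ref{thm:second}).
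\end{enumerate}
Three examples show that the bounds on the order in the following table are optimal. The last row answers the question from \cite{Xu2}.

\begin{center}
\begin{tabular}{llll}
\hline
Hypothesis & Conclusion & True up to order & False at order\\
\hline
endotactic & non-explosive & 3 (Thm.~\ref{thm:growth}) & 4 (Ex.~\ref{ex:four})\\
endotactic, out-flows added & positive recurrent & 3 (Cor.~\ref{cor:open}) & 4 (Ex.~\ref{ex:four})\\
strongly endotactic, $0$ a source & positive recurrent & 2 (Thm.~\ref{thm:second}) & 3 (Ex.~\ref{ex:three})\\
endotactic, or strongly so & positive recurrent & 1 (\cite{Xu1}) & 2 (Ex.~\ref{ex:two})\\
\hline
\end{tabular}
\end{center}

The usual approach is to build a Lyapunov function on the state space, which must then be corrected near each part of the boundary. We work instead with the law of the process, and follow the largest of finitely many exponential moments. The key observation is that maximality itself closes the moment equations. Under the exponential tilt that attains the maximum, a reaction that needs at most one molecule of a low-copy species has a mean rate of the size predicted by the deterministic model, even if that species is absent most of the time. Only reactions that need two such molecules can deviate, and their rates are at most of order $m-2$ in the total count. Out-flows have order one, which explains the threshold $m=3$.

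The finitely many exponents are selected by a variant of the affine approximation lemma of \cite{OpenAI}. Cappelletti and Cuniberti \cite{CC} have already adapted that lemma to the stochastic model, forming a Lyapunov function as a sum of exponentials over the selected directions. Their treatment of the boundary depends on the return paths supplied by weak reversibility. The closure estimate is what replaces those paths here.

The paper is arranged as follows. Section \ref{sec:background} fixes notation and describes the models. Section \ref{sec:endotactic} recalls endotactic networks and gives the three examples. Section \ref{sec:tilting} contains the closure estimate, which is our main tool. We apply it to explosion in section \ref{sec:explosion}, to positive recurrence in section \ref{sec:recurrence}, and to strongly endotactic networks of order two in section \ref{sec:second}.

\section{Background}\label{sec:background}

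\subsection{Notation}
For $v,w\in\RR^d$ we write $\scal{v}{w}$ for the scalar product, $\|v\|=\sum_i|v_i|$, and $\|v\|_\infty=\max_i|v_i|$. The vector $w^+$ has entries $\max\{w_i,0\}$, and $\mathbf 1_I$ is the indicator vector of $I\subseteq\{1,\dots,d\}$. If $p$ is a measure on a countable set, then $p(f)=\sum_xp(x)f(x)$. The letter $n$ denotes a large real number. We use the conventions $\max\emptyset=\ln0=-\infty$ and $n^{-\infty}=0$.

\subsection{Reaction networks}
A \emph{reaction network} $\Net=(\Sp,\Cx,\R)$ consists of species $S_1,\dots,S_d$, a finite set $\Cx\subset\ZZ^d_{\ge0}$ of complexes, and a finite set $\R$ of reactions $y\to y'$ between distinct complexes. We call $y$ the \emph{source} and $y'$ the \emph{product}, and we think of $y$ as a collection of $\|y\|$ molecules. The \emph{order} of $y\to y'$ is $\|y\|$, and the order of $\Net$ is the largest order of its reactions. This places no bound on the products. A network is \emph{binary} if all its complexes have at most two molecules. The reactions $0\to S_i$ and $S_i\to0$ are the \emph{in-flow} and \emph{out-flow} of $S_i$. The \emph{stoichiometric subspace} $S$ is the span of the vectors $y'-y$.

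\subsection{Deterministic and stochastic models}
Given rate constants $\kappa_{y\to y'}>0$, the deterministic mass action model is
\begin{equation}\label{eq:ode}
\dot z=\sum_{y\to y'\in\R}\kappa_{y\to y'}z^y(y'-y),\qquad z^y=\prod_iz_i^{y_i}.
\end{equation}
The stochastic mass action model in volume $V\ge1$ is the Markov chain $X$ on $\ZZ^d_{\ge0}$ that jumps from $x$ to $x+y'-y$ at rate
\[
\lambda_{y\to y'}(x)=V\kappa_{y\to y'}z^{[y]},\qquad\text{where } z=\frac xV\quad\text{and}\quad z^{[y]}=\prod_{i=1}^d\prod_{j=0}^{y_i-1}\Big(z_i-\frac jV\Big).
\]
Note that $0\le z^{[y]}\le z^y$, and that $z^{[y]}=0$ unless $x\ge y$. The unscaled model is the case $V=1$. We write $q(x)$ for the total jump rate, $\Lg$ for the generator, and $T_\infty$ for the explosion time.

Following \cite{ACKN}, we allow for reducible state spaces. We say that $X$ is \emph{positive recurrent} if it is non-explosive, all states of its closed irreducible components are positive recurrent (absorbing states are so by convention), and from every initial state the union of these components is reached in finite mean time. We say that $X$ is \emph{exponentially ergodic} if, in addition, on each such component the law of $X(t)$ converges to the stationary distribution exponentially fast in total variation.

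\section{Endotactic networks}\label{sec:endotactic}

For $w\in\RR^d$, a reaction $y\to y'$ is \emph{$w$-increasing}, \emph{$w$-neutral}, or \emph{$w$-decreasing} according as $\scal{w}{y'-y}$ is positive, zero, or negative. A source is \emph{$w$-maximal} if it maximizes $\scal{w}{\cdot}$ among all sources.

\begin{definition}[\cite{CNP,GMS}]
A network is \emph{endotactic} if for every $w\in\RR^d$ and every $w$-increasing reaction $y\to y'$ there is a $w$-decreasing reaction $y^\star\to y^{\star\star}$ with $\scal{w}{y^\star}>\scal{w}{y}$. It is \emph{strongly endotactic} if for every $w\notin S^\perp$, no reaction with a $w$-maximal source is $w$-increasing and at least one is $w$-decreasing.
\end{definition}

Strongly endotactic networks and weakly reversible networks are endotactic, and so is any union of endotactic networks. We now give the examples announced in the Introduction. In the first two we take $V=1$ and use a standard fact: an irreducible chain is transient if some non-constant function $g\ge0$ satisfies $\Lg g\le0$.

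\begin{example}\label{ex:two}
Consider the binary network
\[
B\xrightarrow{\kappa_1}A+B\rightleftharpoons D+E,\qquad B\xrightarrow{\kappa_2}C\to A+C\to B,\qquad 2D\to B\leftarrow2E.
\]
Every product is a source, so no reaction with a $w$-maximal source is $w$-increasing. Suppose that none is $w$-decreasing. Then the set of $w$-maximal sources is closed under reactions, and hence contains $D+E$. Since $D+E$ is the midpoint of $2D$ and $2E$, the set contains these as well, and therefore contains every complex. Thus $w\in S^\perp$, and the network is strongly endotactic.

Consider the states in which the molecules other than $A$ are exactly one $B$, or one $C$, or one $D$ and one $E$. They form a closed irreducible component, on which the reactions from $2D$ and $2E$ never fire. There, the quantity $k(x)=x_A-x_B-2x_C$ rises by one under $B\to A+B$ and $C\to A+C$, falls by one under $B\to C$, and is otherwise unchanged. Suppose that $r=\kappa_2/\kappa_1<1$. Since $\kappa_1(r-1)+\kappa_2(r^{-1}-1)=0$, the function $g(x)=r^{k(x)}$ satisfies $\Lg g\le0$, and the component is transient. \hfill$\square$
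\end{example}

\begin{example}\label{ex:three}
Consider the network of order three
\[
2B\to A+2B\to0\xrightarrow{\kappa_2}B\xrightarrow{\kappa_1}A+B,
\]
and let $w\ne0$. The source $B$ is the midpoint of $0$ and $2B$, so it is $w$-maximal only if $w_B=0>w_A$, and then $B\to A+B$ is $w$-decreasing. The other reactions have sources as products and lead to $B$. As in Example \ref{ex:two}, it follows that the network is strongly endotactic.

The chain is irreducible on $\ZZ^2_{\ge0}$. The quantity $k(x)=x_A-\lfloor x_B/2\rfloor$ falls only when $0\to B$ fires with $x_B$ odd, and at such states it rises at rate at least $\kappa_1$. If $r=\kappa_2/\kappa_1<1$, then $g=r^k$ satisfies $\Lg g\le0$, and the chain is transient. \hfill$\square$
\end{example}

\begin{example}\label{ex:four}
Consider the network of order four
\[
A+2B+C\xrightarrow{\kappa_1}2A+C\xrightarrow{\kappa_2}2A+B+C\underset{\kappa_4}{\overset{\kappa_3}{\rightleftharpoons}}2A+D+E,\qquad 2A+2D\to A+2B+C\leftarrow2A+2E.
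\]
It is strongly endotactic by the argument of Example \ref{ex:two}. We claim that it is explosive for all rate constants and all volumes, and remains so when any in-flows and out-flows are added. The volume can be absorbed into the rate constants, so let $V=1$.

Write $a=x_A$ and $b=x_B$, and let $g(a,b)=a^{-1/2}+(3a+b)^{-1/2}$. For $a\ge1$ put
\[
h(x)=\begin{cases}g(a,b)&\text{if }(x_C,x_D,x_E)=(1,0,0),\\ g(a,b+1)+\varepsilon a^{-2}&\text{if }(x_C,x_D,x_E)=(0,1,1),\end{cases}
\]
and put $h=0$ at all other states. Let $H$ be the set of states of these two types with $a\ge a_0$, where $a_0\ge4$.

At a state of $H$ of the first type, reactions 1 and 2 each raise $3a+b$ by one, and reaction 1 raises $a$ by one. For some $c_1,c_2>0$ their contribution to $\Lg h$ is therefore at most
\[
-c_1\big(a^{-1/2}b(b-1)+a^2(3a+b)^{-3/2}\big)\le-c_2(1+b).
\]
Here we used the first term if $b>\sqrt a$ and the second otherwise. Reaction 3 contributes at most $\varepsilon\kappa_3b$, and we choose $\varepsilon=c_2/\kappa_3$. At a state of the second type, reaction 4 contributes at most $-\varepsilon\kappa_4/2$. The out-flows of $A$ and $B$ contribute $O(a^{-1/2})$, uniformly in $b$, and the remaining flows lower $h$. Hence $\Lg h\le-c_3<0$ on $H$ if $a_0$ is large.

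Start at $x\in H$, and let $\zeta$ be the minimum of $T_\infty$ and the exit time from $H$. Dynkin's formula gives $\EE_x\zeta\le h(x)/c_3$, and shows that the probability of leaving $H$ through $a=a_0-1$ is at most $a_0^{1/2}h(x)$. The only other exits are the flows of $C,D,E$. Their total rate on $H$ is at most a constant $c_4$, so such an exit has probability at most $c_4\EE_x\zeta$. Since $h(x)\to0$ as $a\to\infty$, the probability that $T_\infty=\zeta<\infty$ tends to one. If all flows are present the chain is irreducible, so it explodes with positive probability from every state. \hfill$\square$
\end{example}

\section{Tiers and exponential tilting}\label{sec:tilting}

Subsection \ref{sec:defs} introduces two exponents that bound the reaction rates in a given direction, and subsection \ref{sec:relation} compares them for endotactic networks. Subsection \ref{sec:selection} selects finitely many directions. Subsection \ref{sec:closure} proves the closure estimate, and subsection \ref{sec:functional} turns it into bounds on the process.

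\subsection{Definitions}\label{sec:defs}
Along the tier sequence $z=(n^{w_1},\dots,n^{w_d})$ of \cite{A,ACKN}, the deterministic rate of a reaction with source $y$ has size $n^{\scal{w}{y}}$. In the stochastic model we read $n^{w_i}$ as a mean value, so a species with $w_i<0$ may be present only occasionally. Two such molecules may always appear together, or never. The next definition allows for both possibilities.

\begin{definition}
Let $w\in\RR^d$. A species $S_i$, or a molecule of it, is \emph{abundant} if $w_i>0$ and \emph{scarce} if $w_i\le0$. A complex is \emph{$w$-regular} if it contains at most one scarce molecule, counted with multiplicity. We put
\begin{align*}
\rho_w(y)&=\scal{w^+}{y}+\min\big(\{0\}\cup\{w_i:y_i>0\}\big),\\
\alpha(w)&=\max\{\rho_w(y): y\to y'\text{ is $w$-increasing}\},\\
\beta(w)&=\max\{\scal{w}{y}: y\to y'\text{ is $w$-decreasing and $y$ is $w$-regular}\}.
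\end{align*}
We call $w$ \emph{descending} if $\beta(w)>\max\{\alpha(w),0\}$. A network is \emph{stochastically descending} if every $w$ with a positive entry is descending.
\end{definition}

Note that $\rho_w(y)=\scal{w}{y}$ when $y$ is $w$-regular.

\subsection{Relation between endotactic networks and descending directions}\label{sec:relation}

\begin{proposition}\label{prop:endotactic}
Let $\Net$ be endotactic of order at most $m$, where $m\ge2$, and let $w$ have largest entry $R>0$. If $\alpha(w)\ge(m-2)R$, then $w$ is descending.
\end{proposition}

\begin{proof}
Choose a $w$-increasing reaction $y\to y'$ with $\rho_w(y)=\alpha(w)$. If $y$ is not regular, it has at most $m-2$ abundant molecules, so $\scal{w^+}{y}\le(m-2)R\le\rho_w(y)$. This forces $w_i=0$ for each scarce molecule of $y$. Thus $\scal{w}{y}=\rho_w(y)$ whether or not $y$ is regular. Since $\Net$ is endotactic, some $w$-decreasing reaction has a source $y^\star$ with $\scal{w}{y^\star}>\alpha(w)\ge(m-2)R$. Then $y^\star$ has at least $m-1$ abundant molecules, so it is regular. Hence $\beta(w)>\alpha(w)\ge0$.
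\end{proof}

\subsection{Selection of finitely many directions}\label{sec:selection}
The next lemma is a variant of the affine approximation lemma of \cite{OpenAI}. We need it on the whole closed orthant, so we give a proof. The induction and the gluing along a finite cover follow \cite{OpenAI}.

\begin{lemma}\label{lem:selection}
Let $a\le b$ and let $\eta:[a,b]^d\to\RR_{>0}$ be any function. For $s\ge0$ let $\chi_n(s)=\min\{b,\max\{a,\ln s/\ln n\}\}$. There are a finite set $\W\subset[a,b]^d$ and $\sigma>0$, both independent of $n$, and affine functions $\ell_w(z)=\scal{w}{z}-c_w(n)$ for $w\in\W$, with the following properties. Put $F=\max_{w\in\W}\ell_w$, and call $w$ \emph{active} at $z$ if $\ell_w(z)=F(z)$. Then for all large $n$ and all $z\in\RR^d_{\ge0}$:
\begin{enumerate}
\item if $w$ is active at $z$, then $|\chi_n(z_i)-w_i|\le\eta(w)$ for every $i$;
\item $b\|z\|-n^{b-\sigma}\le F(z)\le b\|z\|$.
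\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, and show also that $\W$ and $c_w(n)$ can be taken invariant under permutations of the coordinates. The case $d=0$ is trivial. By decreasing $\eta$ we may assume that it is permutation invariant and that $\eta(w)\le(b-w_i)/2$ whenever $w_i<b$.

It suffices to obtain part 1. Indeed, subtract a common constant so that $F(0)=0$, and choose $\sigma>0$ with $4\sigma\le b-w_i$ whenever $w\in\W$ and $w_i<b$. By part 1, an active $w$ has $w_i=b$ if $z_i>n^{b-2\sigma}$. So the slope of $F$ in the $i$th coordinate lies in $[a,b]$, and equals $b$ beyond $n^{b-2\sigma}$. Integrating one coordinate at a time gives $0\le b\|z\|-F(z)\le d(b-a)n^{b-2\sigma}$, and part 2 follows.

Fix $t\in[a,b]$. Apply the induction hypothesis on $[a,t]^{d-1}$ with tolerance $w'\mapsto\eta(t,w')/2$, to get $\W'$, $c'$, $F'$ and $\sigma_t$. Let $\W_t$ consist of all permutations of the vectors $(t,w')$ with $w'\in\W'$, each with offset $c'_{w'}(n)$. The maximum of this family is $F_t(z)=\max_i\big(tz_i+F'(z_{-i})\big)$, where $z_{-i}$ omits the $i$th coordinate. Hence
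\begin{equation}\label{eq:Ft}
t\|z\|-n^{t-\sigma_t}\le F_t(z)\le t\|z\|.
\end{equation}
Suppose that $w\in\W_t$ attains $F_t(z)$. There is an index $i$ with $w_i=t$ and $z_i=\|z\|_\infty$, since otherwise exchanging two entries of $w$ would increase $\scal{w}{z}$. For this index, $w_{-i}$ attains $F'(z_{-i})$. The induction hypothesis gives $|\min\{\chi_n(z_j),t\}-w_j|\le\eta(w)/2$ for $j\ne i$, and so
\begin{equation}\label{eq:local}
|\chi_n(z_j)-w_j|\le\eta(w)/2+|\chi_n(\|z\|_\infty)-t|\qquad\text{for all }j.
\end{equation}

Let $I_t$ be an open interval centered at $t$, with radius less than $\sigma_t$ and less than $\min_{w\in\W_t}\eta(w)/2$. Take a minimal finite subcover of $[a,b]$, with centers $t_1<\dots<t_k$. Then there are points $s_j\in(t_j,t_{j+1})$ such that, with $s_0=a$ and $s_k=b$, we have $[s_{j-1},s_j]\subset I_{t_j}$ for every $j$. Let $\W$ be the union of the disjoint sets $\W_{t_j}$, and shift the offsets in $\W_{t_j}$ so that its maximum becomes
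\[
G_j=F_{t_j}-\sum_{l<j}(t_{l+1}-t_l)n^{s_l}.
\]
Since $s_j\in I_{t_j}\cap I_{t_{j+1}}$, it follows from \eqref{eq:Ft} that, uniformly in $z$,
\[
G_{j+1}(z)-G_j(z)=(t_{j+1}-t_j)(\|z\|-n^{s_j})+o(n^{s_j}).
\]
If $w\in\W_{t_j}$ is active for $F=\max_jG_j$ at $z$, we deduce that $\|z\|\le2n^{s_j}$ when $j<k$, and $\|z\|\ge n^{s_{j-1}}/2$ when $j>1$. Hence $\chi_n(\|z\|_\infty)\in I_{t_j}$ for large $n$, and \eqref{eq:local} gives part 1.
\end{proof}

\subsection{Moment closure at the optimal tilt}\label{sec:closure}
For the rest of this section, fix any network of order at most $m$, where $m\ge2$, together with its rate constants. We make three choices, in this order.

First, we take a function $\gamma:[-m,1]^d\to\RR_{>0}$ such that
\begin{equation}\label{eq:gamma}
\beta(w)-\gamma(w)>\max\{\alpha(w)+2\gamma(w),0\}\qquad\text{whenever $w$ is descending}.
\end{equation}
Its values at the other vectors are arbitrary, and will be specified when they matter. Second, we apply Lemma \ref{lem:selection} with $[a,b]=[-m,1]$ and
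\[
\eta(w)=\min\big(\{1/2,\ \gamma(w)/(3m)\}\cup\{|w_i|/3:w_i\ne0\}\big).
\]
Third, since $\W$ is finite, we can take $\varepsilon>0$ with $\varepsilon\scal{w}{y'-y}\le\gamma(w)$ for all $w\in\W$ and all reactions. From now on, positive constants $c,C$ and the meaning of ``large $n$'' may depend on these choices and on the rate constants. They do not depend on $V\ge1$ or on the measures considered.

Put
\[
\theta=\varepsilon\ln n,\qquad \D=\{x\in\ZZ^d_{\ge0}:\|x\|\le Vn\},\qquad f_w(x)=e^{\theta V\ell_w(x/V)}.
\]
Let $p$ be a non-zero finite measure on $\D$. We call $w\in\W$ \emph{optimal} for $p$ if it maximizes $p(f_w)$. The corresponding \emph{tilted law} is $\nu(x)=p(x)f_w(x)/p(f_w)$. We call $x\in\D$ \emph{$w$-typical} if $z=x/V$ satisfies
\[
z_i\le\tfrac12n^{w_i^++2\eta(w)}\ \text{ for all species},\qquad z_i\ge2n^{w_i-2\eta(w)}\ \text{ for all abundant species}.
\]

\begin{proposition}\label{prop:closure}
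For large $n$, the following hold whenever $w$ is optimal for $p$.
\begin{enumerate}
\item The states that are not $w$-typical have $\nu$-probability at most $|\W|n^{-\varepsilon\ln n}$, and $\nu(z_i)\le n^{w_i+\eta(w)}$ for all $i$.
\item $\nu(z^{[y]})\le n^{\rho_w(y)+\gamma(w)}$ for every source $y$.
\item $\nu(z^{[y]})\ge n^{\scal{w}{y}-\gamma(w)}$ for every $w$-regular source $y$ with $\scal{w}{y}\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\eta=\eta(w)$, and let $P\subseteq\RR^d_{\ge0}$ be the polyhedron on which $w$ is active. By Lemma \ref{lem:selection}, each $u\in P$ satisfies
\begin{equation}\label{eq:cell}
\min\{u_i,n\}\le n^{w_i+\eta}\ \text{ for all }i,\qquad u_i\ge n^{w_i-\eta}\ \text{ if }w_i\ge1-m.
\end{equation}
Optimality of $w$ says that
\begin{equation}\label{eq:optimal}
\nu\big(e^{\theta V(\ell_{w'}(z)-\ell_w(z))}\big)\le1\qquad\text{for all }w'\in\W.
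\end{equation}
By Jensen's inequality the mean $\mu=\nu(z)$ lies in $P$. In particular $P$ is not empty. Since $\mu_i\le n$, we get $\mu_i\le n^{w_i+\eta}$.

Markov's inequality and \eqref{eq:optimal} show that, outside a set of $\nu$-probability at most $|\W|e^{-\theta\ln n}$, we have $\ell_{w'}(z)-\ell_w(z)\le\ln n$ for all $w'$. We now use Hoffman's theorem \cite{Hoffman}: the distance from a point $z$ to a non-empty polyhedron $\{u:Mu\le v\}$ is at most $C_M\|(Mz-v)^+\|_\infty$, where $C_M$ depends only on the matrix $M$. The matrix defining $P$ does not depend on $n$. So each of the above points $z$ is within distance $C\ln n$ of $P$. By \eqref{eq:cell} and $z_i\le n$, it satisfies $z_i\le n^{w_i+\eta}+C\ln n$ for all species, and $z_i\ge n^{w_i-\eta}-C\ln n$ for abundant species. It is therefore typical for large $n$, which proves part 1.

Since $z^{[y]}\le n^m$ on $\D$, the states that are not typical contribute less than any fixed power of $n$ to the expectations below. Suppose first that $y$ has no scarce molecule. At typical states $z^{[y]}$ then lies between $n^{\scal{w}{y}-2m\eta}$ and $n^{\scal{w}{y}+2m\eta}$. Parts 2 and 3 follow because $\gamma(w)\ge3m\eta$.

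Otherwise, let $S_i$ be a scarce species of $y$ with the least $w_i$. At typical states $z^{[y]}\le z_in^{\scal{w^+}{y}+2(m-1)\eta}$, and the upper bound on $\mu_i$ gives part 2. If $y$ is regular, then at typical states we also have $z^{[y]}\ge z_in^{\scal{w^+}{y}-2(m-1)\eta}$. If moreover $\scal{w}{y}\ge0$, then $w_i\ge1-m$, so $\mu_i\ge n^{w_i-\eta}$ by \eqref{eq:cell}. This gives part 3.
\end{proof}

\subsection{A Lyapunov functional on laws}\label{sec:functional}
Let $X(0)\in\D$, let $\tau_n$ be the exit time from $\D$, and put
\[
p_t(x)=\PP(X(t)=x,\ t<\tau_n),\qquad \varphi(t)=\max_{w\in\W}\ln p_t(f_w).
\]
The forward equation on the finite set $\D$ gives $\frac{d}{dt}\ln p_t(f_w)=A_w(p_t)$, where, with $\nu$ the tilt of $p$ by $f_w$,
\begin{equation}\label{eq:A}
A_w(p)=\sum_{x\in\D}\ \sum_{y\to y'\in\R}\nu(x)\lambda_{y\to y'}(x)\Big(e^{\theta\scal{w}{y'-y}}\mathbf 1_{\{x+y'-y\in\D\}}-1\Big).
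\end{equation}
Call a step $(x,y\to y')$ \emph{losing} if the reaction is $w$-decreasing or leads out of $\D$. Let $J_w(p)$ be the sum of $\nu(x)\lambda_{y\to y'}(x)$ over all losing steps.

\begin{lemma}\label{lem:drift}
There is $\delta_0>0$ such that for large $n$, whenever $w$ is optimal for $p$,
\begin{equation}\label{eq:drift}
A_w(p)\le CVn^{\alpha(w)+2\gamma(w)}-\tfrac12J_w(p),
\end{equation}
and $A_w(p)\le-Vn^{\delta_0}$ if $w$ is also descending.
\end{lemma}

\begin{proof}
For large $n$, the bracket in \eqref{eq:A} is at most $-1/2$ on losing steps. On the other steps it is zero if the reaction is neutral, and at most $n^{\gamma(w)}$ if it is increasing. So part 2 of Proposition \ref{prop:closure} gives \eqref{eq:drift}. If $w$ is descending, part 3 gives $J_w(p)\ge cVn^{\beta(w)-\gamma(w)}$. We conclude by \eqref{eq:gamma} and the finiteness of $\W$.
\end{proof}

\begin{lemma}\label{lem:probabilities}
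For large $n$, the following hold for every initial state $x$ with $\|x\|\le Vn/4$.
\begin{enumerate}
\item Let $B\in\RR$. Suppose that for all $t$ we have $A_w(p_t)\le B$ whenever $w$ is optimal for $p_t$ and has a positive entry. Then $\varphi(t)\le\max\{0,\theta\|x\|+Bt\}$.
\item If $\varphi\le\theta Vn/2$ on $[0,t]$, then $\PP_x(\tau_n\le t)\le te^{-\theta Vn/5}$.
\item If $\varphi(t)\le\theta Vn/16$, then $\PP_x(\tau_n>t,\ \|X(t)\|>Vn/8)\le e^{-\theta Vn/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By part 2 of Lemma \ref{lem:selection}, $\varphi(0)\le\theta\|x\|$. If $w$ has no positive entry, then $\ell_w\le\ell_w(0)\le F(0)\le0$ on the orthant, so $f_w\le1$. Hence every optimal $w$ has a positive entry when $\varphi(t)>0$. The function $\varphi$ is continuous, and its right derivative is the largest $A_w(p_t)$ over the optimal $w$. This derivative is thus at most $B$ whenever $\varphi>0$, which gives part 1.

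The lower bound on $F$ gives $\sum_wf_w(x')\ge\exp(\theta\|x'\|-\theta Vn^{1-\sigma})$ for all $x'$. Therefore
\[
p_t(\{x':\|x'\|>u\})\le|\W|\exp\big(\varphi(t)-\theta u+\theta Vn^{1-\sigma}\big).
\]
Taking $u=Vn/8$ proves part 3. For large $n$ the process can leave $\D$ only from states with $\|x'\|>3Vn/4$, and it does so at rate at most $CVn^m$. Taking $u=3Vn/4$ and integrating over time proves part 2.
\end{proof}

\section{Non-explosivity of endotactic networks}\label{sec:explosion}

Our first application is a lower bound on the time an endotactic network needs to become large.

\begin{theorem}\label{thm:growth}
Every endotactic network of order at most three is non-explosive, for all rate constants, volumes, and initial states.

More generally, let $\Net$ be endotactic of order at most $m$, where $m\ge2$. There is $\delta>0$, depending only on $\Net$ and $m$, with the following property. For each choice of rate constants there is $n_0$ such that
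\begin{equation}\label{eq:growth}
\PP_x\big(\tau_n\le n^{3-m+\delta}\big)\le e^{-\delta Vn\ln n}\qquad\text{whenever }n\ge n_0,\ V\ge1,\ \|x\|\le Vn/4.
\end{equation}
\end{theorem}

\begin{proof}
Let $w\in[-m,1]^d$ have a positive entry. If $w$ is not descending, then $\alpha(w)<m-2$ by Proposition \ref{prop:endotactic}, and we choose $\gamma(w)$ so that $\alpha(w)+2\gamma(w)<m-2$. Since $\W$ is finite, Lemma \ref{lem:drift} provides $\delta\in(0,\varepsilon/6)$ such that $A_w(p)\le Vn^{m-2-\delta}$ for large $n$ and every optimal $w$ with a positive entry. By part 1 of Lemma \ref{lem:probabilities}, for $t\le n^{3-m+\delta}$ we have
\[
\varphi(t)\le\theta Vn/4+Vn\le\theta Vn/2.
\]
Part 2 of the same lemma now gives \eqref{eq:growth}. Finally, the process cannot explode before leaving the finite set $\D$. For $m=3$ and fixed $t$, this gives $\PP_x(T_\infty\le t)\le\PP_x(\tau_n\le n^\delta)$ for large $n$, and the right side tends to zero.
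\end{proof}

\begin{remark}
By \eqref{eq:growth} and the Borel--Cantelli lemma, $\|X(t)\|$ almost surely grows at most polynomially in $t$ at order three, and sublinearly at order two.
\end{remark}

\section{Network conditions for positive recurrence}\label{sec:recurrence}

Examples \ref{ex:two} and \ref{ex:three} show that an endotactic network of low order can drift to infinity, and Theorem \ref{thm:growth} shows that it can only do so slowly. We now prove that any amount of dilution stops the drift.

\begin{corollary}\label{cor:open}
Take an endotactic network of order at most three. Add the out-flows of all species, and any finite set of reactions with source $0$. For all rate constants and all $V\ge1$, the resulting chain is exponentially ergodic and has a unique stationary distribution $\pi_V$. Moreover, there are $c>0$ and $n_0$, independent of $V$, such that
\begin{equation}\label{eq:tail}
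\pi_V(\{x:\|x\|>Vn\})\le e^{-cVn\ln n}\qquad\text{for all }n\ge n_0.
\end{equation}
\end{corollary}

The order $Vn\ln n$ of the exponent is optimal, as the Poisson law of $0\rightleftharpoons A$ shows. Corollary \ref{cor:open} is the case $k=1$ of the next theorem. Uniqueness holds because the out-flows make the state $0$ reachable from every state.

\begin{theorem}\label{thm:degradation}
Let $k\ge1$ be an integer, and let $\Net$ be an endotactic network of order at most $k+2$. Let $\R'$ be a finite set of reactions of the form $aS_i\to y'$ with $a\ge k>\|y'\|$, containing at least one for each species $S_i$. Let $\R''$ be any finite set of reactions of order less than $k$. Then the network with reactions $\R\cup\R'\cup\R''$ is exponentially ergodic for all rate constants and all $V\ge1$. Its stationary distributions satisfy \eqref{eq:tail}, with $c$ and $n_0$ independent of $V$.
\end{theorem}

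The positive recurrence theorem of \cite[Section 7]{ACKN} covers the case in which $\Net$ is strongly endotactic and has order at most $k+1$. We will derive Theorem \ref{thm:degradation} from a criterion that applies to arbitrary networks.

\begin{theorem}\label{thm:criterion}
A stochastically descending network is exponentially ergodic for all rate constants and all $V\ge1$. Its stationary distributions satisfy \eqref{eq:tail}, with $c$ and $n_0$ independent of $V$.
\end{theorem}

The estimates of section \ref{sec:tilting} concern one scale $n$ at a time. The following lemma joins the scales, by a standard drift argument at stopping times.

\begin{lemma}\label{lem:return}
Let $\mathbb S\subseteq\ZZ^d_{\ge0}$ be a closed set of states. Suppose there are $c>0$, $n_1$, and times $0<t_n\le n^2$ such that
\begin{equation}\label{eq:return}
\PP_x\big(\tau_n>t_n,\ \|X(t_n)\|\le Vn/8\big)\ge1-e^{-cVn\ln n}
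\end{equation}
for all $n\ge n_1$ and all $x\in\mathbb S$ with $\|x\|\le Vn/4$. Then the chain on $\mathbb S$ is positive recurrent. Its stationary distributions satisfy \eqref{eq:tail}, with $n_0$ depending only on $c$, $n_1$, and the network. If $t_n\le n$, the chain on $\mathbb S$ is exponentially ergodic.
\end{lemma}

\begin{proof}
Let $N(x)=4\|x\|/V$ and $K=\{x\in\mathbb S:N(x)<n_0\}$, where $n_0\ge n_1$ is large. From $x\notin K$, put $n=N(x)$ and run the process until time $\zeta=\min\{t_n,\tau_n\}$. Such a run has finitely many jumps. The jumps are bounded, so $N(X(\zeta))\le8n$. By \eqref{eq:return}, $N(X(\zeta))\le n/2$ except with probability $e^{-cn\ln n}$. Hence
\[
\EE_xN(X(\zeta))^2\le n^2/4+64n^2e^{-cn\ln n}\le N(x)^2/2.
\]
Repeat such runs until one ends in $K$. By the last inequality, the number of runs is almost surely finite, and their total duration has mean at most $2N(x)^2$. So from every state, $K$ is reached after finitely many jumps and at a time $\tau_K$ of finite mean. Unless it is absorbed, the process thus has infinitely many holding times in the finite set $K$, and it cannot explode.

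The successive visits of the jump chain to $K$ form a finite Markov chain, stopped at absorbing states, and the mean time between visits is bounded. This finite chain enters one of its closed classes after a number of steps with finite mean. The states of those classes are positive recurrent for $X$, and every closed irreducible component of $\mathbb S$ contains one of them. This proves positive recurrence.

If $t_n\le n$, then for $x\notin K$ we also have
\[
\EE_x\big[e^{\zeta+4N(X(\zeta))}\big]\le e^{3n}+e^{33n-cn\ln n}\le e^{4N(x)}.
\]
By iteration and Fatou's lemma, $h(x)=\EE_xe^{\tau_K}$ is finite. Conditioning on the first jump gives $\Lg h=-h$ outside $K$. An irreducible non-explosive chain with a finite function $h\ge1$ such that $\Lg h\le-h$ outside a finite set is exponentially ergodic \cite[Theorem 5.2]{DMT}.

Finally, let $\pi$ be stationary and put $Q(u)=\pi(\{\|x\|>Vu\})$. Stationarity at time $t_n$ and \eqref{eq:return} give $Q(n/8)\le Q(n/4)+e^{-cVn\ln n}$. Summing over $n=2^{j+3}u$, $j\ge0$, we get
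\[
Q(u)\le\sum_{j\ge0}e^{-2^{j+3}cVu\ln u}\le e^{-cVu\ln u}\qquad\text{for }u\ge n_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $n$ be large and $\|x\|\le Vn/4$. Lemma \ref{lem:drift} and part 1 of Lemma \ref{lem:probabilities} give
\[
\varphi(t)\le\max\{0,\ \theta Vn/4-Vn^{\delta_0}t\}.
\]
By part 2 of Lemma \ref{lem:probabilities},
\begin{equation}\label{eq:exit}
\PP_x(\tau_n\le t)\le te^{-\theta Vn/5}\qquad\text{for all }t\ge0.
\end{equation}
Moreover $\varphi(n)\le0$, so part 3 applies at time $n$. Hence \eqref{eq:return} holds on $\ZZ^d_{\ge0}$ with $t_n=n$, $c=\varepsilon/25$, and $n_1$ independent of $V$. Lemma \ref{lem:return} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degradation}]
We check that the enlarged network is stochastically descending. Let $\tilde\alpha,\tilde\beta$ be its exponents, and let $\alpha,\beta$ be those of $\Net$. Let $w$ have largest entry $w_i=R>0$. A reaction $aS_i\to y'$ of $\R'$ is $w$-decreasing and has a regular source, so $\tilde\beta(w)\ge kR>0$. If $\tilde\alpha(w)<kR$ we are done, so assume $\tilde\alpha(w)\ge kR$.

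Every source $y$ in $\R''$ has $\rho_w(y)\le(k-1)R$. The same holds for a $w$-increasing reaction $aS_j\to y'$ of $\R'$. Indeed, $\rho_w(aS_j)\le0$ if $w_j\le0$, and $\rho_w(aS_j)=aw_j<\scal{w}{y'}\le(k-1)R$ if $w_j>0$. Therefore $\tilde\alpha(w)=\alpha(w)$. Proposition \ref{prop:endotactic} with $m=k+2$ gives $\tilde\beta(w)\ge\beta(w)>\tilde\alpha(w)$.
\end{proof}

The uniformity in $V$ connects the long-time behavior of the two models.

\begin{corollary}\label{cor:limit}
In the setting of Corollary \ref{cor:open} or of either theorem above, let $Z_V$ be a random vector such that $VZ_V$ has a stationary distribution of the model in volume $V$. Then $(Z_V)_{V\ge1}$ is tight. Every weak limit as $V\to\infty$ has compact support and is invariant under the flow of \eqref{eq:ode}. In particular, if an equilibrium $z^\star$ attracts all non-negative solutions of \eqref{eq:ode}, then $Z_V\to z^\star$ in law and in all moments.
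\end{corollary}

\begin{proof}
Tightness, compact support, and uniform integrability of all moments follow from \eqref{eq:tail}. By Kurtz's theorem \cite{Kurtz}, if $X(0)/V\to z(0)$ then $X/V$ converges in probability to the solution of \eqref{eq:ode}, uniformly on compact subintervals of its interval of existence. Together with \eqref{eq:exit} for a fixed large $n$, this shows that the solution is bounded, hence global. So for bounded continuous $g$, we have $\EE_{x_V}g(X(t)/V)\to g(z(t))$ whenever $x_V/V\to z(0)$. We can therefore pass to the limit in the stationarity identity. In the last case, the point mass at $z^\star$ is the only invariant probability measure.
\end{proof}

\begin{remark}
A species whose count is at most a fixed multiple of $V$ on a closed set $\mathbb S$, such as a conserved enzyme, needs no out-flow. By Proposition \ref{prop:closure}, for large $n$ it is never abundant for a vector $w$ that is optimal for a measure on $\mathbb S\cap\D$. The proofs above then give exponential ergodicity and \eqref{eq:tail} on $\mathbb S$.
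\end{remark}

\section{Strongly endotactic networks of order two}\label{sec:second}

We return to the conjecture refuted in \cite{ACKN}, and prove it at order two for networks with an external input. These include the asiphonic strongly endotactic networks of \cite{ADE} of that order.

\begin{theorem}\label{thm:second}
Let $\Net$ be a strongly endotactic network of order at most two in which $0$ is a source. Then its stochastic model is positive recurrent for all rate constants and volumes.
\end{theorem}

Example \ref{ex:three} shows that the bound on the order is needed, and Example \ref{ex:two} shows that the hypothesis on $0$ is needed. Nor is it enough to be endotactic: add to Example \ref{ex:two} the in-flow and out-flow of a new species.

Let $\Net$ be as in the theorem. For $w\notin S^\perp$ let $M(w)\ge0$ be the largest value of $\scal{w}{\cdot}$ on the sources. The source $y$ of a $w$-increasing reaction has $\scal{w}{y}<M(w)$. A source that is not regular consists of two scarce molecules, so $\rho_w(y)\le0$, with strict inequality if $\scal{w}{y}<0$. There are thus two cases.
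\begin{itemize}
\item If $M(w)>0$, the maximal sources are regular and $\beta(w)=M(w)>\alpha(w)$. So $w$ is descending.
\item If $M(w)=0$, then $\alpha(w)<0$. We call such a vector $w\notin S^\perp$ \emph{critical}.
\end{itemize}
For a critical $w$, the decreasing reactions may all need two scarce molecules. We must show that the process brings these together often enough.

Fix a critical $w$. A reaction is \emph{top} if its source $y$ has $\scal{w}{y}=0$, and we then call $y$ a top source. No top reaction is $w$-increasing. A species $S_i$, or a molecule of it, is \emph{rare} if $w_i<0$. A complex with at most two molecules and $\scal{w}{y}=0$ either contains only species with $w_i=0$, or is a \emph{pair} $S_i+S_j$ with $w_j=-w_i>0$. In the next lemma we keep track of scarce molecules only, and regard abundant ones as available without limit.

\begin{lemma}\label{lem:path}
There is a finite sequence of top reactions that can be fired in order, starting with no scarce molecules, such that:
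\begin{enumerate}
\item the last reaction is $w$-decreasing and the others are $w$-neutral;
\item whenever rare molecules are present, the next reaction consumes one with the least value of $w_i$ among them.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $u\in\RR^d$, let $w_u=w+su$ with $s>0$ small. Then $w_u\notin S^\perp$, and the $w_u$-maximal sources are those that maximize $\scal{u}{\cdot}$ among the top sources.

\medskip\noindent\textbf{Step 1.} We find a sequence with property 1. Build a set $I$ of species, starting from the abundant ones, by repeatedly adding the species in the product of any neutral top reaction whose source is supported in $I$. Sequences that start with no scarce molecules can be concatenated, and their outputs add. By induction on the construction of $I$, neutral top reactions can thus supply any prescribed collection of scarce molecules from $I$.

Take $u=-\mathbf 1_{I^c}$. Since $0$ is a top source, the $w_u$-maximal sources are the top sources supported in $I$. One of them has a $w_u$-decreasing reaction. If this reaction were $w$-neutral, its product would be supported in $I$, and it would be $w_u$-neutral. So it is $w$-decreasing. We supply its reactants and fire it.

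\medskip\noindent\textbf{Step 2.} We show how to dispose of a rare molecule $S_i$ produced by a neutral top reaction. First, $S_i$ occurs in a top source. Otherwise, for $u=\mathbf 1_{\{i\}}$, the producing reaction would be $w_u$-increasing with a $w_u$-maximal source. Next, the endotactic condition for the vector $(1,\dots,1)$ shows that a reaction of order two has at most two product molecules. Hence a neutral reaction from a pair produces at most one rare molecule.

We claim that $S_i$ has an \emph{exit chain}. By this we mean a sequence of top reactions, the first consuming $S_i$ and each later one consuming the rare molecule produced by its predecessor, in which all but the last are neutral, and the last is either decreasing or produces no rare molecule. Suppose not, and let $I'$ be the set of rare species obtainable from $S_i$ by successive neutral top reactions of this kind, including $S_i$ itself. Every top reaction that consumes a molecule from $I'$ is then neutral and produces exactly one molecule from $I'$. For $u=\mathbf 1_{I'}$, all reactions with a $w_u$-maximal source are therefore $w_u$-neutral. This is impossible in a strongly endotactic network.

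\medskip\noindent\textbf{Step 3.} In the sequence from Step 1, fix which individual scarce molecules each reaction consumes. Append an exit chain for each rare molecule that is produced by a neutral reaction and never consumed. In the resulting finite list, each rare molecule produced by a neutral reaction is assigned to one later reaction, which needs no other scarce molecule.

Now fire the list in a new order. If rare molecules are present, fire the reaction assigned to one with the least $w_i$. If none is present, fire the first unfired reaction of the list. Its reactants are available, since all earlier reactions have fired. Stop at the first decreasing reaction. This sequence has both properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We absorb the volume into the rate constants, so $V=1$, and take $m=2$. Fix $x^\circ\in\ZZ^d_{\ge0}$ and let $\mathbb S=(x^\circ+S)\cap\ZZ^d_{\ge0}$. In this proof ``large $n$'' may also depend on $x^\circ$. For each critical $w$, fix a sequence as in Lemma \ref{lem:path}, of length $L=L(w)$. Choose $\gamma=\gamma(w)$ so small that
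\begin{equation}\label{eq:gamma2}
\alpha(w)+2\gamma<-2L\gamma\qquad\text{and}\qquad2L\gamma<1/2.
\end{equation}

Start the process in $\mathbb S$ with $\|X(0)\|\le n/4$, and average its law over time:
\[
\bar p_t=\int_0^\infty e^{-s}p_{t+s}\,ds,\qquad\bar\varphi(t)=\max_{w\in\W}\ln\bar p_t(f_w).
\]
The measures $\bar p_t$ have mass at most one and solve the same forward equation as $p_t$. They also satisfy $\frac{d}{dt}\bar p_t=\bar p_t-p_t$. Comparing the two equations gives, for $x'\in\D$,
\begin{equation}\label{eq:resolvent}
(1+q(x'))\,\bar p_t(x')=p_t(x')+\sum_{\substack{x\in\D,\ y\to y'\in\R\\ x+y'-y=x'}}\lambda_{y\to y'}(x)\,\bar p_t(x).
\end{equation}
We claim that for large $n$
\begin{equation}\label{eq:claim}
A_w(\bar p_t)\le-n^{-1/2}\qquad\text{whenever $w\notin S^\perp$ is optimal for $\bar p_t$}.
\end{equation}

For descending $w$ this follows from Lemma \ref{lem:drift}. So let $w$ be critical, let $\nu$ be the tilted law, and write $\eta=\eta(w)\le\gamma/6$. By part 1 of Proposition \ref{prop:closure}, each rare species has mean at most $n^{2w_i/3}$, which tends to zero. Hence the typical states with no rare molecule have $\nu$-probability at least $1/2$.

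From such a state $x_0$, fire the chosen sequence. Call the states $x_0,x_1,\dots,x_L$, and let $\lambda_j$ be the rate at $x_j$ of the reaction leading to $x_{j+1}$. These states are within a bounded distance of $x_0$. Their counts are thus at most $n^{w_i^++2\eta}$, and their abundant counts are at least $n^{w_i-2\eta}$. For $j<L$, let $b$ be the largest value of $-w_i$ among the rare molecules present at $x_j$, with $b=0$ if there are none. Since $M(w)=0$, a source that contains an abundant species $S_l$ also contains a rare species $S_i$ with $w_l\le-w_i$. So every reaction that can fire at $x_j$ has $\scal{w^+}{y}\le b$, and $q(x_j)\le Cn^{b+4\eta}$. By property 2 in Lemma \ref{lem:path}, $\lambda_j\ge cn^{b-2\eta}$. Hence
\[
\frac{\lambda_j}{1+q(x_j)}\ge n^{-2\gamma}\qquad\text{for }0\le j<L.
\]
Let the step from $x_k$ be the first losing step of the sequence. The earlier steps are neutral and stay in $\D$, so $f_w$ is constant along them. Thus \eqref{eq:resolvent} gives $(1+q(x_j))\nu(x_j)\ge\lambda_{j-1}\nu(x_{j-1})$ for $1\le j\le k$. It follows that $\nu(x_k)\lambda_k\ge n^{-2L\gamma}\nu(x_0)$. A given losing step arises in this way from at most $L$ states $x_0$. Summing over $x_0$ gives
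\[
J_w(\bar p_t)\ge\frac{n^{-2L\gamma}}{2L}.
\]
Now \eqref{eq:claim} follows from \eqref{eq:drift} and \eqref{eq:gamma2}.

Next we bound $\bar\varphi(0)$. Every $w$ is descending, critical, or in $S^\perp$, and in the last case $\alpha(w)=-\infty$. So Lemma \ref{lem:drift} and \eqref{eq:gamma2} give $A_w(p_s)\le1/2$ for every $w$ that is optimal for $p_s$. By Lemma \ref{lem:probabilities}, $\varphi(s)\le\theta n/4+s/2$, and hence $\bar\varphi(0)\le\theta n/4+\ln2$.

If $w\in S^\perp$, then $f_w$ is constant on $\mathbb S$ and at most $e^{\theta\|x^\circ\|}$. So no such $w$ is optimal for $\bar p_t$ when $\bar\varphi(t)>\theta\|x^\circ\|$, and \eqref{eq:claim} yields
\[
\bar\varphi(t)\le\max\big\{\theta\|x^\circ\|,\ \theta n/4+\ln2-tn^{-1/2}\big\}.
\]
By \eqref{eq:resolvent} we have $p_t\le Cn^2\bar p_t$, so $\varphi(t)\le\bar\varphi(t)+3\ln n$. For large $n$ it follows that $\varphi(t)\le\theta n/2$ for all $t$, and that $\varphi(n^2)\le\theta n/16$. Parts 2 and 3 of Lemma \ref{lem:probabilities} give \eqref{eq:return} on $\mathbb S$, with $t_n=n^2$ and $c=\varepsilon/25$. Since $x^\circ$ was arbitrary, Lemma \ref{lem:return} completes the proof.
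\end{proof}

\end{document}
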